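# Separable Decisions, Incomplete Preferences, and the Foundations of the Power Logit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logit models of choice deferral assume Luce's axiom and a formula for the value of opting out. We derive both. Suppose that all alternatives are desirable and sometimes chosen, that no alternative gains from the arrival of a rival, and that unrelated decisions are made separately. We show that these conditions hold exactly when choice probabilities are a weighted product of logit probabilities, multiplied by a regret factor. The weights are unique. We then ask when such behaviour can come from incomplete preferences, with no distributional assumption on the noise. Among models in which independent random intervals are compared, separability singles out the power logit, for every real exponent $p\ge1$. Independent noise with any transitive comparison also forces the power logit, provided that a choice between two duplicates is deferred less than half of the time. For linearly independent criteria, we determine exactly which weights are compatible with acyclicity, transitivity, independent noise and repeated sampling.

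## 1 Introduction

People who are free to postpone a decision often do so although every option on offer is acceptable. Shoppers put off a purchase when a second attractive product appears (Tversky and Shafir, 1992). Physicians become less likely to prescribe when a second suitable drug becomes available (Redelmeier and Shafir, 1995). To describe such behaviour, Gerasimou (2020) proposed the *power logit*, which raises each logit probability to a power $p\ge 1$ and assigns the remaining probability to deferral.

That formula is postulated, as is the Luce axiom for the wider class that contains it. It is derived from random utility for $p=2$, using two independent rounds of Gumbel noise, and relaxing the independence of the rounds is left open. The estimated exponents average 1.51, a value that this derivation cannot produce. For the ordinary logit, by contrast, we know why the formula arises and in what sense it is the only possible one (Luce, 1959; McFadden, 1974; Yellott, 1977; Sandomirskiy and Tamuz, 2024). This paper asks the corresponding question for deferral: *which laws of deferral are consistent across decision problems, and which of these can be generated by incomplete preferences?*

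Our consistency requirement is the decomposability axiom of Sandomirskiy and Tamuz (2024), which we call Separability. It says that predictions for two unrelated decisions do not depend on whether the analyst treats them as one problem or as two. We obtain three main results.

(i) **A complete characterization.** With positivity, desirability and regularity, Separability characterizes a class of *multicriteria logit* models with unique parameters (Theorem 1). The Luce axiom and the menu-dependent value of deferring are both conclusions. Within this class, the power logit gives a sharp lower bound on deferral.

(ii) **Uniqueness of the power logit.** Let each alternative make an independent random impression, and let the agent defer unless one impression dominates the others. If impressions are intervals, the positive separable models are exactly the power logits. If they lie in any partially ordered space, the model must still be a power logit whenever two duplicates are deferred with probability below $1/2$. This threshold is sharp (Theorem 3).

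(iii) **What the exponents reveal.** Take a product of logits with linearly independent criteria and exponents $p_1,\dots,p_m$. It can be generated by acyclic preferences if and only if the *sum* of the exponents is at least 1, and by transitive preferences if and only if their *maximum* is. Transitive preferences with independent noise require exactly that their *minimum* be at least 1. Finitely many rounds of smooth noise, however correlated, require exactly that they be *integers* (Theorem 4).

## 2 Theory

### 2.1 Free Choice in Compound Problems

Let $X$ be a set of $d<\infty$ goods. A *bundle* is a vector in $\{0,1,2,\dots\}^X$. A *menu* is a finite non-empty collection of alternatives, each of which delivers a bundle. Alternatives that deliver the same bundle are *duplicates*. We use the same letter for an alternative and its bundle, and sums over a menu count duplicates separately. Ordinary menus $A\subseteq X$ are a special case.

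A *random free-choice model* assigns probabilities $\rho(a,A)\geq0$ to the alternatives of each menu, with $\sum_{a\in A}\rho(a,A)\le 1$. The remainder $\rho(o,A)$ is the probability of deferral. Labels are immaterial: $\rho(a,A)$ depends only on the bundle of $a$ and on the multiset of bundles in $A$.

The *compound menu* $A\otimes B$ has one alternative for each pair $(a,b)\in A\times B$, and this alternative delivers $a+b$. For example, enrolling in a pension plan may require choosing both a fund and an insurance rider.

**A1 (Positivity).** *$\rho(a,A)>0$ whenever $a\in A$.*

**A2 (Desirability).** *$\rho(a,\{a\})=1$.*

**A3 (Active-Choice Regularity).** *If $a\in B\subseteq A$, then $\rho(a,B)\ge\rho(a,A)$.*

**A4 (Separability).** *$\rho(a+b,A\otimes B)=\rho(a,A)\,\rho(b,B)$ for all $a\in A$ and $b\in B$.*

A2 excludes deferral that is due to unattractive options. A3 does not apply to the outside option, so it allows choice overload. A4 says that a compound decision is completed when both of its parts are, and that the parts are settled independently. Section 2.4 allows them to be correlated through unobserved heterogeneity.

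### 2.2 Multicriteria Logit and Power Logit

A *criterion* $\beta\in\mathbb R^d$ assigns a value to each good, and the value $\beta\cdot a$ to a bundle $a$. Criteria are not observed. Write

$$L_\beta(a,A):=\frac{e^{\beta\cdot a}}{\sum_{b\in A}e^{\beta\cdot b}},$$

and let $\mathbb S$ be the unit sphere of $\mathbb R^d$. We call $\rho$ a *multicriteria logit* if

$$\log\rho(a,A)=\int_{\mathbb R^d}\log L_\beta(a,A)\,d\mu(\beta)-\int_{\mathbb S}\max_{b\in A}\theta\cdot(b-a)\,d\tau(\theta), \tag{1}$$

where $\mu$ and $\tau$ are finite Borel measures with

$$\int|\beta|\,d\mu<\infty\qquad\text{and}\qquad p:=\mu(\mathbb R^d)\ge 1 .$$

The measure $\mu$ weights the criteria. The second integral penalizes $a$ for falling short of the best available value, and we call it the *regret term*. It is the limit of very precise criteria with very small weights. If $\tau=0$ and $\mu$ has finite support, then

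$$\rho(a,A)=\prod_{i=1}^m L_{\beta_i}(a,A)^{p_i}. \tag{2}$$

The *power logit* is the case $\rho=L_\beta^{\,p}$. The name "multicriteria logit", and the idea of multiplying logit probabilities across criteria, come from the first version of Gerasimou (2020).

**Theorem 1.** *A random free-choice model satisfies A1–A4 if and only if it is a multicriteria logit. Every pair $(\mu,\tau)$ as above defines such a model, and different pairs define different models.*

Although A4 mentions only compound menus, the conclusion holds at all menus, including the subsets of $X$. The total weight can be read from a single menu, since for duplicates $a,a'$,

$$\rho(o,\{a,a'\})=1-2^{1-p}. \tag{3}$$

Regularity cannot be dropped. Let $V(A)$ be the variance of the quantity of the first good across the alternatives in $A$. Then $L_\beta(a,A)e^{-V(A)}$ satisfies A1, A2 and A4. Its logarithm falls quadratically as bundles move apart, which (1) does not permit.

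### 2.3 Three Behavioural Implications

Let $\bar\beta:=\int\beta\,d\mu+\int\theta\,d\tau$. Rearranging (1) gives the first implication.

**Observation 1.** *Under A1–A4, $\rho(a,A)=u(a)/\big(\sum_{b\in A}u(b)+D(A)\big)$, where $u(a)=e^{\bar\beta\cdot a}$ and*

$$D(A)=\exp\Big(\int\log\sum_{b\in A}e^{\beta\cdot b}\,d\mu+\int\max_{b\in A}\theta\cdot b\,d\tau\Big)-\sum_{b\in A}u(b).$$

Thus $\rho$ is a logit with a menu-dependent outside option. An analyst who discards the deferrals learns only the vector $\bar\beta$. One who keeps them identifies the entire distribution of criteria.

Next, let $\sigma_a:=\rho(a,A)/(1-\rho(o,A))$ be the share of $a$ among active choices at $A$.

**Observation 2.** *Under A1–A4,*

$$\rho(o,A)\ \ge\ 1-\Big(\sum_{a\in A}\sigma_a^{1/p}\Big)^{-p}.$$

*Equality holds at every menu if and only if $\rho$ is a power logit.*

This follows by summing inequality (6) of the Appendix over $a$. The bound equals $1-e^{-(p-1)H}$, where $H$ is the Rényi entropy of order $1/p$ of the shares. It gives a precise form to Berlyne's (1957) association of conflict with the entropy of competing responses.

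Finally, the identity $\log(1+e^t)=\log 2+t/2+\log\cosh(t/2)$ yields the following.

**Observation 3.** *Under A1–A4, if $a$ and $b$ are chosen equally often from $\{a,b\}$, then*

$$1-\rho(o,\{a,b\})=2^{1-p}\exp\Big(-\int\log\cosh\frac{\beta\cdot(a-b)}2\,d\mu-\frac12\int|\theta\cdot(a-b)|\,d\tau\Big).$$

So two equally popular alternatives are deferred more often than two duplicates exactly when the criteria disagree about them. This is deferral caused by trade-offs, as in Tversky and Shafir (1992). The power logit does not produce it.

### 2.4 Heterogeneous Populations

In a population, the two parts of a compound decision will usually be correlated. A *panel model* assigns a joint distribution of decisions to every finite list of menus, with repetitions allowed. These distributions are consistent under reordering and deleting menus. Consider three conditions, of which the first two are imposed conditionally on any decisions, of positive probability, at any finite list of further menus.

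- **B1.** The probabilities at single menus form a random free-choice model that satisfies A2 and A3.
- **B2.** Choosing both $a$ from $A$ and $b$ from $B$ is as likely as choosing $a+b$ from $A\otimes B$.
- **B3.** The probability that $a\in A$ is never chosen in $n$ presentations of $A$ tends to zero.

None of these requires statistical independence.

**Proposition 2.** *A panel model satisfies B1–B3 if and only if it is generated by drawing a multicriteria logit at random and then making all decisions independently according to it. The distribution of this multicriteria logit is unique.*

## 3 Discrete-Choice Foundations

### 3.1 Choice by Dominance

We now ask when deferral can be attributed to incomplete preferences. A random relation $\succ$ on a menu $M$ *generates* $\rho$ on $M$ if

$$\rho(a,A)=\Pr\big(a\succ b\text{ for all }b\in A\setminus\{a\}\big)\qquad\text{for all }a\in A\subseteq M.$$

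We say that $\rho$ has an *acyclic representation* if it is generated on every menu by a random acyclic relation. It has a *transitive representation* if the relation can be taken to be a strict partial order.

McFadden's derivation of the logit also assumes that noise is independent across alternatives. Accordingly, $\rho$ has an *independent representation* if the following holds for every finite set $Y$ of bundles. There are a measurable space of *impressions*, a measurable strict partial order on it, and distributions $(P_y)_{y\in Y}$. On every menu with bundles in $Y$, $\rho$ is generated by comparing impressions drawn independently from these distributions, one for each alternative. Such a representation implies A2 and A3.

Two special cases are of interest.

- In an *interval representation*, impressions are intervals of values, and $[l,r]\succ[l',r']$ means $l>r'$ (Fishburn, 1970).
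- In a *smooth $k$-round representation*, impressions are vectors in $\mathbb R^k$, ordered by strict dominance in every coordinate. Each $P_y$ has full support and a $C^k$ distribution function.

The second case is the sampling model of Gerasimou (2020, Section 4.1), with neither Gumbel marginals nor independence across rounds.

### 3.2 Uniqueness of the Power Logit

**Theorem 3.**

*(a) A random free-choice model satisfies A1 and A4 and has an interval representation if and only if it is a power logit.*

*(b) Suppose that $\rho$ satisfies A1 and A4 and has an independent representation. Then it is a multicriteria logit with $\tau=0$. The convex hull of the support of $\mu$ is a polytope, and $\mu$ puts mass at least 1 on each vertex.*

*(c) If, in addition, $\rho(o,\{a,a'\})<1/2$ for one pair of duplicates, then $\rho$ is a power logit.*

The intervals that generate the power logit are explicit. Let $E_a$ be standard exponential and let $E_a'$ be gamma distributed with shape $p-1$, all independently. Give alternative $a$ the interval

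$$\big[\ \beta\cdot a-\log(E_a+E_a'),\ \ \beta\cdot a-\log E_a\ \big]. \tag{4}$$

Its upper end is the usual utility with Gumbel noise. Its width increases stochastically with $p$ and vanishes at $p=1$. This gives a meaning to every real exponent. Randomizing between one and two rounds of sampling does not do so, because it yields $(2-p)L_\beta+(p-1)L_\beta^2$.

Part (b) says that each extreme criterion uses up a full unit of weight. Two distinct criteria therefore force $p\ge2$, and (c) follows from (3). The product of two distinct logits shows that the threshold $1/2$ is sharp. For comparison, $p=1.51$ corresponds to a deferral rate of about $0.30$ between duplicates.

### 3.3 What the Exponents Reveal

**Theorem 4.**

*(a) Every multicriteria logit has an acyclic representation.*

*Now let $\rho$ be given by (2), with $\beta_1,\dots,\beta_m$ linearly independent, all $p_i>0$ and $\sum_i p_i\ge1$. Then:*

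*(b) $\rho$ has a transitive representation if and only if $\max_i p_i\ge1$.*

*(c) $\rho$ has an independent representation if and only if $\min_i p_i\ge 1$.*

*(d) $\rho$ has a smooth $k$-round representation for some $k$ if and only if every $p_i$ is an integer.*

Axioms A1–A4 do not mention preferences, yet by (a) they imply that behaviour is that of a population free of preference cycles. By (b), transitivity has further content. A hundred linearly independent criteria, each of weight $0.99$, cannot come from any population of transitive agents, whatever the dependence in their noise.

Part (d) settles the question of correlated rounds for smooth noise. If $\beta\neq0$, no choice of marginals and no dependence across rounds produces a power logit with a non-integer exponent.

## 4 Related Literature

The closest work is that of Sandomirskiy and Tamuz (2024), who introduced A4 for forced choice and showed that it leads to the logit. Applied to the shares $\sigma_a$, their argument gives the Luce form in Observation 1 without regularity. It does not determine the probability of deferral, which is where the infinite-dimensional family (1) appears. Sandomirskiy, Sung, Tamuz and Wincelberg (2025) allow correlation across decisions and obtain the random coefficients logit. Proposition 2 follows that idea in a setting with deferral.

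The proof of Theorem 1 uses the strategy of Mu, Pomatto, Strack and Tamuz (2021, 2024), which compares large powers and then applies the Riesz representation theorem. Haapasalo (2025) develops this strategy for divergences. The comparison of powers in Step 1 is an instance of the Vergleichsstellensatz of Fritz (2023), and we include a short direct proof of the case we need.

Theorem 3 is a free-choice counterpart of the uniqueness theorems of McFadden (1974) and Yellott (1977). Those results concern real-valued utility with additive noise. Here the space of impressions, its order and the way the noise depends on the alternative are all unrestricted. Parametric models of ties and indecision, such as Rao and Kupper (1967) and McElfresh et al. (2021), specify the noise in advance.

Theorem 4 draws on three tools from probability: the Dirichlet-mean identity of Cifarelli and Regazzini (1990), the Poisson construction of infinitely divisible random sets (Matheron, 1975), and the study of large partial orders through limiting densities (Janson, 2011).

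## 5 Concluding Remarks

Separability and regularity determine how the value of deferring can depend on the menu. Transitive comparisons with independent noise narrow the possibilities to the power logit whenever deferral between duplicates is less likely than choice. The results rely on a domain that contains bundles and duplicates, and A4 is a substantive assumption that experiments with compound menus could test.

Theorems 1, 3 and 4(a) place no restriction on the criteria. In Theorem 4(b)–(d), the sufficiency proofs apply to arbitrary criteria, but the necessity proofs use linear independence. We do not have exact conditions for all linearly dependent systems of criteria.

## Appendix: Proofs

By A2 and A4 with a singleton $B$, adding the same bundle to all alternatives leaves $\rho$ unchanged. We therefore extend $\rho$ to bundles in $\mathbb Z^d$. The extension preserves the axioms and the representations of Section 3.1, since each involves finitely many bundles at a time.

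### Proof of Theorem 1

Let $\mathcal Z$ be the set of functions $Z(\beta)=\sum_{j=1}^r e^{\beta\cdot w_j}$, where $w_j\in\mathbb Z^d$, repetitions are allowed, and some $w_j$ is zero. Put $h_Z(\beta):=\max_j\beta\cdot w_j$, so that

$$0\le h_Z\le\log Z\le h_Z+\log r.$$

Write $Z\preceq W$ if every coefficient of $Z$ is at most the corresponding coefficient of $W$.

To the pair $(a,A)$ associate $Z=\sum_{b\in A}e^{\beta\cdot(b-a)}=1/L_\beta(a,A)$, and set $f(Z):=-\log\rho(a,A)$. The axioms say that $f$ is well defined and finite, that $f(ZW)=f(Z)+f(W)$, and that $Z\preceq W$ implies $f(Z)\le f(W)$. Formula (1) reads

$$f(Z)=\int\log Z\,d\mu+\int h_Z\,d\tau. \tag{5}$$

*The formula implies the axioms.* The right side of (5) is finite, additive and monotone. It remains to check that probabilities sum to at most 1. The function $\log Z$ is convex, $h_Z$ is sublinear, and $\log Z(\beta+\beta')\le\log Z(\beta)+h_Z(\beta')$. Jensen's inequality therefore gives $f(Z)\ge p\log Z(\bar\beta/p)$, that is,

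$$\rho(a,A)\le L_{\bar\beta/p}(a,A)^p. \tag{6}$$

Since $p\geq1$, the right side sums to at most 1 over $a\in A$.

Now assume the axioms.

*Step 1: if $Z(\beta)\le W(\beta)$ for all $\beta$, then $f(Z)\le f(W)$.* Write $W=\sum_{j=1}^r e^{\beta\cdot w_j}$, and let $H$ be Shannon entropy on the simplex $\Delta$ of probability vectors in $\mathbb R^r$. Recall that

$$\log W(\beta)=\max_{q\in\Delta}\Big\{H(q)+\beta\cdot\sum_j q_jw_j\Big\}.$$

Suppose $e^{\beta\cdot y}$ has coefficient $c\ge1$ in $Z^n$. Then $ce^{\beta\cdot y}\le W(\beta)^n$ for all $\beta$. By the minimax theorem, which applies because $\Delta$ is compact,

$$\frac{\log c}{n}\le\inf_\beta\Big\{\log W(\beta)-\frac{\beta\cdot y}{n}\Big\}=\max_{q\in\Delta}\,\inf_\beta\Big\{H(q)+\beta\cdot\Big(\sum_j q_jw_j-\frac yn\Big)\Big\}.$$

Hence there is $q\in\Delta$ with $n\sum_j q_jw_j=y$ and $c\le e^{nH(q)}$.

Choose nonnegative integers $n_j$ with sum $n$ and $|n_j-nq_j|<1$. Put $y':=\sum_j n_jw_j$. Then $\|y-y'\|_\infty\le\kappa:=\sum_j\|w_j\|_\infty$. The coefficient of $e^{\beta\cdot y'}$ in $W^n$ is at least

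$$\binom{n}{n_1,\dots,n_r}\ \ge\ (n+1)^{-r}e^{nH(n_1/n,\dots,n_r/n)}\ \ge\ 2^{-k_n}c .$$

The first inequality is the standard bound on type classes (Cover and Thomas, 2006, Theorem 11.1.3). By uniform continuity of $H$, the second holds for nonnegative integers $k_n=o(n)$ that do not depend on $y$.

With $C:=\sum_{z\in\mathbb Z^d,\ \|z\|_\infty\le\kappa}e^{\beta\cdot z}$, we obtain $Z^n\preceq 2^{k_n}CW^n$. Therefore

$$nf(Z)\le k_nf(2)+f(C)+nf(W).$$

Divide by $n$ and let $n\to\infty$.

*Step 2: the measures.* Compactify $\mathbb R^d$ to a closed ball $\overline{\mathbb R^d}$ by adding the sphere $\mathbb S$ at infinity. The function $\phi_Z:=\log Z/(1+|\beta|)$ extends continuously, with boundary values $h_Z$. The functions $(\phi_Z-\phi_W)/n$ form a vector space over $\mathbb Q$. On it define

$$\Lambda\big((\phi_Z-\phi_W)/n\big):=\big(f(Z)-f(W)\big)/n .$$

Clearing denominators and applying Step 1 shows that $\Lambda$ is well defined, $\mathbb Q$-linear and positive.

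The space contains a strictly positive function, namely $\phi_U$ for $U=1+\sum_i(e^{\beta\cdot e_i}+e^{-\beta\cdot e_i})$, where the $e_i$ are the unit vectors. Hence $|\Lambda(g)|\le f(U)\|g/\phi_U\|_\infty$, and $\Lambda$ extends to a positive linear functional on the uniform closure. A positive functional on a subspace containing a strictly positive function extends positively to all continuous functions, by the M. Riesz extension theorem.

The Riesz representation theorem now gives a finite measure $\nu$ on $\overline{\mathbb R^d}$ with $f(Z)=\int\phi_Z\,d\nu$. Set $d\mu=d\nu/(1+|\beta|)$ on $\mathbb R^d$ and $\tau=\nu|_{\mathbb S}$. This gives (5) and the integrability conditions. Each of two duplicates is chosen with probability $2^{-p}$, so $p\ge1$.

*Step 3: uniqueness.* For $y\in\mathbb Z^d$ and integers $j,k\ge1$,

$$f(j+ke^{\beta\cdot y})-f(j)=\int\log\Big(1+\frac kj e^{\beta\cdot y}\Big)d\mu+\int(\theta\cdot y)^+d\tau .$$

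Letting $k/j\to0$ identifies the last term. Thus $f$ determines $s\mapsto\int\log(1+se^{\beta\cdot y})\,d\mu$ on $(0,\infty)$. Its derivative is the Stieltjes transform $\int(s+e^{-\beta\cdot y})^{-1}d\mu$, which determines the image of $\mu$ under $\beta\mapsto\beta\cdot y$. The Fourier transform of $\mu$ is then known on every line through the origin with rational direction. By continuity, $\mu$ is determined.

It follows that $f$ determines the $\tau$-integral of the support function of every lattice polytope containing 0. By scaling and approximation, the same holds for every convex body containing 0. Differences of these support functions are dense in $C(\mathbb S)$ (Schneider, 2014, Section 1.7), so $\tau$ is determined. ∎

### Proof of Proposition 2

There are countably many menus. Kolmogorov's extension theorem gives a joint law for the decisions at infinitely many presentations of each. Presentations of the same menu can be permuted without changing this law. By de Finetti's theorem for partially exchangeable arrays, the limiting frequencies $\tilde\rho$ exist, and given $\tilde\rho$ all decisions are independent with these probabilities.

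Let $C$ be an event that depends on finitely many decisions. Applying B2 to presentations not involved in $C$ gives

$$\mathbb E\Big[1_C\big(\tilde\rho(a,A)\tilde\rho(b,B)-\tilde\rho(a+b,A\otimes B)\big)\Big]=0 .$$

Since $\tilde\rho$ is measurable with respect to the $\sigma$-field generated by such events, it satisfies A4 almost surely. The same argument applied to B1 gives A2, A3 and the irrelevance of labels. By B3,

$$\Pr\big(\tilde\rho(a,A)=0\big)=\lim_n\mathbb E\big[(1-\tilde\rho(a,A))^n\big]=0.$$

Theorem 1 now applies to almost every $\tilde\rho$. Any mixing distribution must be the law of the limiting frequencies, so it is unique. The converse follows by averaging the axioms. ∎

### Proof of Theorem 3

We use the *gamma random measure* $G$ with shape $\mu$ (Ferguson, 1973). It has independent values on disjoint sets, and $G(B)$ is gamma distributed with shape $\mu(B)$ and scale 1. Its total mass is independent of the normalized measure $G/G(\mathbb R^d)$. For measurable $g\ge0$,

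$$\mathbb E\exp\Big(-\int g\,dG\Big)=\exp\Big(-\int\log(1+g)\,d\mu\Big). \tag{7}$$

In particular, $\int e^{\beta\cdot y}dG$ is almost surely finite when $\int|\beta|\,d\mu<\infty$.

*Parts (b) and (c).* An independent representation implies A2 and A3, so Theorem 1 applies. Fix $y\in\mathbb Z^d\setminus\{0\}$ and take a representation for $Y=\{0,y\}$. For an impression $\xi$, define $T(\xi),S(\xi)\in[0,\infty]$ by

$$e^{-T(\xi)}=P_0\{\eta:\xi\succ\eta\},\qquad e^{-S(\xi)}=P_y\{\eta:\xi\succ\eta\}.$$

Draw $\xi$ from $P_0$. The moment $\mathbb E[(e^{-T})^j(e^{-S})^k]$ is the probability that an alternative with bundle 0 is chosen against $j$ rivals with bundle 0 and $k$ rivals with bundle $y$. Moments determine a law on $[0,1]^2$. By (1) and (7), $(T,S)$ therefore has the law of

$$\Big(G(\mathbb R^d),\ \int e^{\beta\cdot y}\,dG\Big),$$

except that the second coordinate is replaced by $\infty$ on an independent event of probability $1-e^{-\lambda}$, where $\lambda:=\int(\theta\cdot y)^+d\tau$.

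By transitivity, $\xi\succ\eta$ implies $S(\eta)\ge S(\xi)$. Writing $\Phi(s):=\Pr(S\ge s)$, we obtain

$$e^{-T}\le\Phi(S). \tag{8}$$

Suppose $\lambda>0$. Then $0<\Phi(\infty)<1$, and with positive probability $S=\infty$ while $e^{-T}>\Phi(\infty)$. This contradicts (8). So $\lambda=0$ for every $y$, and $\tau=0$.

Now let $\beta^*$ lie in the support of $\mu$, and let $t>0$ and $0<c<e^{\beta^*\cdot y}$. With positive probability, $G$ puts mass just below $t$ on a small neighbourhood of $\beta^*$ and almost no mass elsewhere. Hence

$$\Pr(T\le t,\ S\ge ct)>0. \tag{9}$$

By (8), $\Phi(ct)\ge e^{-t}$. Since $\Phi$ is left-continuous,

$$\Phi\big(te^{\beta^*\cdot y}\big)\ge e^{-t}\qquad\text{for all }t>0. \tag{10}$$

As $S$ is finite, (10) at $t=1$ bounds $\beta^*\cdot y$ from above on the support. Taking $y=\pm e_i$ shows that the support is compact. Integrating (10) over $t$ gives

$$\int e^{(\beta-\beta^*)\cdot y}\,d\mu(\beta)=e^{-\beta^*\cdot y}\,\mathbb E[S]\ge1. \tag{11}$$

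Let $K$ be the convex hull of the support, and let $\beta^*$ be an exposed point of $K$. Then $\beta^*$ lies in the support and is the unique maximizer on $K$ of some $\beta\mapsto\theta\cdot\beta$. Choose $y_n\in\mathbb Z^d$ within bounded distance of $n\theta$. The functions $e^{(\beta-\beta^*)\cdot y_n}$ are uniformly bounded on $K$ and converge to the indicator of $\{\beta^*\}$. By (11), $\mu(\{\beta^*\})\ge1$.

Thus $K$ has at most $p$ exposed points. By Straszewicz's theorem, a compact convex set in $\mathbb R^d$ is the closed convex hull of its exposed points. This proves (b). Under the hypothesis of (c), equation (3) gives $p<2$, so $K$ is a single point.

*Part (a).* In (4), $a\succ b$ means $E_b>(E_a+E_a')e^{\beta\cdot(b-a)}$. The sum $E_a+E_a'$ is gamma distributed with shape $p$. Conditioning on it shows that $a$ is chosen with probability

$$\Big(1+\sum_{b\in A\setminus\{a\}}e^{\beta\cdot(b-a)}\Big)^{-p}=L_\beta(a,A)^p .$$

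Conversely, take an interval representation of a model that satisfies A1 and A4. By (b), $\tau=0$. Both $T$ and $S$ are nonincreasing functions of the lower endpoint, so two independent draws never satisfy both $T<T'$ and $S>S'$. But $S/T$ is independent of $T$, and $T$ has a positive density on $(0,\infty)$. Hence $S/T$ is almost surely constant.

This constant equals $\mathbb E[S]/\mathbb E[T]=p^{-1}\int e^{\beta\cdot y}d\mu$. By (9), it is at least $e^{\beta^*\cdot y}$ for every $\beta^*$ in the support. So $\beta\cdot y$ is constant $\mu$-almost everywhere, for each $y$, and $\mu$ is a point mass. ∎

### Proof of Theorem 4

*A preliminary construction.* Let $(\mu',\tau')$ satisfy the conditions in (1), except that $\mu'$ may have mass below 1. We construct a random preorder $\succsim$ such that $\Pr(a\succsim b\text{ for all }b\in A)$ is given by formula (1) for this pair.

Draw "objections" from two independent Poisson processes.

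- Objections $(\beta,g)$ with $g>0$ have intensity $d\mu'(\beta)\,dg/g$. Each applies to each alternative $a$ independently, with probability $\exp(-ge^{\beta\cdot a})$.
- Objections $(\theta,t)$ with $t\in\mathbb R$ have intensity $d\tau'(\theta)\,dt$. Each applies to $a$ when $\theta\cdot a<t$.

Put $a\succsim b$ if every objection to $a$ also applies to $b$. This relation is reflexive and transitive. The number of objections that apply to $a$ but not to all of $A$ is Poisson, with mean

$$\iint\Big(e^{-ge^{\beta\cdot a}}-e^{-g\sum_{b\in A}e^{\beta\cdot b}}\Big)\frac{dg}{g}\,d\mu'+\int\max_{b\in A}\theta\cdot(b-a)\,d\tau' .$$

By Frullani's formula, the inner integral equals $-\log L_\beta(a,A)$. The probability that there is no such objection is therefore as claimed.

**Part (a).** Draw one normalized gamma measure $\pi=G/G(\mathbb R^d)$, common to all alternatives. Independently, draw $(E_a,E_a')$ as in (4). For $a\neq b$, put

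$$a\succ_0 b\iff E_b>(E_a+E_a')\int e^{\beta\cdot(b-a)}\,d\pi(\beta).$$

The measure $(E_a+E_a')\pi$ has the law of $G$. By (7), $\succ_0$ generates the model $(\mu,0)$.

The mean $\tilde\beta:=\int\beta\,d\pi$ exists almost surely. By Jensen's inequality, $a\succ_0 b$ implies

$$\tilde\beta\cdot a-\log E_a>\tilde\beta\cdot b-\log E_b,$$

so $\succ_0$ is acyclic. Its intersection with an independent preorder for $(0,\tau)$ is acyclic and generates $\rho$.

**Sufficiency in (b)–(d).** If $p_1\ge1$, rank the alternatives by $\beta_1\cdot a-\log E_a$. Intersect this strict order with an independent preorder for $(\mu-\delta_{\beta_1},0)$. The result is a strict partial order that generates $\rho$.

If all $p_i\ge1$, let an impression consist of $m$ independent intervals (4), one for each $(\beta_i,p_i)$, and require dominance in all of them. If all $p_i$ are integers, use $p_i$ independent Gumbel rounds for criterion $i$.

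**Necessity in (c).** Linearly independent criteria are all vertices of their convex hull, so Theorem 3(b) applies.

In the remaining two arguments, write $u_i(y):=e^{\beta_i\cdot y}$ and $u(y):=(u_1(y),\dots,u_m(y))$. Let $G_1,\dots,G_m$ be independent gamma variables with shapes $p_1,\dots,p_m$. Then

$$\rho(a,A)=\mathbb E\prod_{b\in A\setminus\{a\}}e^{-\gamma\cdot u(b)},\qquad\text{where }\gamma_i=G_i/u_i(a). \tag{12}$$

**Necessity in (b).** Suppose all $p_i<1$ and a transitive representation exists. Consider the countable set of alternatives $(y,j)$, where $y\in\mathbb Z^d$ is the bundle and $j=1,2,\dots$ numbers its duplicates. The strict partial orders on this set form a compact space. A weak limit along increasing menus gives one random strict partial order $\succ$ that generates $\rho$ on every menu.

By linear independence, $y\mapsto(\beta_i\cdot y)_{i\le m}$ maps $\mathbb R^d$ onto $\mathbb R^m$. Rounding to $\mathbb Z^d$ gives a constant $C\ge1$ such that

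$$\text{for every }w\in\mathbb R^m_{++}\text{ there is }y\in\mathbb Z^d\text{ with }w_i\le u_i(y)\le Cw_i\text{ for all }i. \tag{13}$$

We attach a vector to each alternative and show that these vectors leave a gap around the unit cube. We then show that a descending chain can stay inside the cube for too long. All statements below hold almost surely.

*Step 1: the vectors.* For a fixed alternative $a$, the probabilities (12) determine the joint law of the events $\{a\succ b\}$, $b\ne a$. It is a mixture of independent trials. Hence there is a random vector $\gamma_a$, distributed as in (12), given which these events are independent with probabilities $e^{-\gamma_a\cdot u(b)}$.

In particular, $\{j:a\succ(y,j)\}$ has density $e^{-\gamma_a\cdot u(y)}$ for every $y$. These densities determine $\gamma_a$ as a function of $\succ$. If $a\succ b$, transitivity gives $(\gamma_b-\gamma_a)\cdot u(y)\ge0$ for all $y$. Letting one coordinate of $w$ tend to infinity in (13), we get

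$$a\succ b\ \Longrightarrow\ \gamma_b\ge\gamma_a\ \text{ coordinatewise}. \tag{14}$$

*Step 2: a consequence of asymmetry.* Fix $a$ and $y$, and put $F_b:=e^{-\gamma_b\cdot u(y)}$ for every alternative $b$. We claim that

$$\big\{j:\ a\succ(y,j)\text{ and }F_{(y,j)}\le\tfrac34F_a\big\}\quad\text{has lower density at least }F_a/3. \tag{15}$$

By Hoeffding's inequality and the Borel–Cantelli lemma,

$$\max_{j\le n}\Big|\tfrac1n\#\{j'\le n:(y,j)\succ(y,j')\}-F_{(y,j)}\Big|\longrightarrow0 .$$

Let $I_n:=\{j\le n:a\succ(y,j)\}$, so that $|I_n|/n\to F_a$. If $j\in I_n$, $j'\le n$ and $(y,j)\succ(y,j')$, then $j'\in I_n$. By asymmetry, there are at most $|I_n|^2/2$ such pairs. So the average of $F_{(y,j)}$ over $I_n$ is at most $F_a/2+o(1)$. By Markov's inequality, a fraction at most $2/3+o(1)$ of $I_n$ has $F_{(y,j)}>\frac34F_a$. This proves (15).

*Step 3: the gap.* For an integer $N\geq1$, let $\mathcal E_{i,N}$ be the event that some $a$ has $\gamma_a\in[0,1+1/N]^m$ and $\gamma_{a,i}>1$. By (13), choose $y$ with $v:=u_i(y)\in[N,CN]$ and $u_l(y)\le C$ for $l\ne i$.

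On $\mathcal E_{i,N}$, such an $a$ satisfies $\gamma_a\cdot u(y)\le v+2Cm$. By (14), the set $\{j:\gamma_{(y,j),i}>1\}$ then has lower density at least $e^{-v-2Cm}$. By Fatou's lemma, the expectation of this lower density is at most

$$\Pr(G_i>v)\le v^{p_i-1}e^{-v}/\Gamma(p_i),$$

where we used $p_i<1$. Therefore

$$\Pr(\mathcal E_{i,N})\le e^{2Cm}N^{p_i-1}/\Gamma(p_i)\longrightarrow0 .$$

These events decrease in $N$. So there is a random $\delta\in(0,1]$ such that every $\gamma_a$ either lies in $Q:=[0,1]^m$ or has a coordinate above $1+\delta$.

*Step 4: the contradiction.* For each $N$, choose $y_N$ with $u_i(y_N)\in[N,CN]$ for all $i$. Write $T_b^N:=\gamma_b\cdot u(y_N)$, and define

$$J_N:=\liminf_{n\to\infty}\frac1n\sum_{j\le n}\exp\Big(\min\big\{T^N_{(y_N,j)},\,(Cm+1)N\big\}\Big).$$

Each $T^N_{(y_N,j)}$ is gamma distributed with shape $p$. Fatou's lemma gives $\mathbb E[J_N]=O(N^p)$. By Markov's inequality and Borel–Cantelli, $J_N\le e^{\sqrt N}$ for all large $N$. Fix a realization and an $N$ with $J_N<e^{\delta N}/3$.

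Suppose $\gamma_a\in Q$, so that $T_a^N\le CmN$. If $a\succ b$ and $\gamma_b\notin Q$, then (14) and Step 3 give $T_b^N\ge T_a^N+\delta N$. Note that $T_a^N+\delta N\le(Cm+1)N$. If every alternative counted in (15) with $y=y_N$ had its vector outside $Q$, we would obtain

$$J_N\ge\tfrac13e^{-T_a^N}e^{T_a^N+\delta N}=\tfrac13e^{\delta N},$$

which is false. So one of these alternatives, say $b$, has $\gamma_b\in Q$, and by (15) it satisfies $T_b^N\ge T_a^N+\log(4/3)$.

Repeating the argument from $b$ eventually violates the bound $T^N\le CmN$ on $Q$. Hence almost surely no $\gamma_a$ lies in $Q$. This contradicts the distribution of $\gamma_a$ in (12).

**Necessity in (d).** Suppose a smooth $k$-round representation exists and some $p_i$ is not an integer. For a vector $n$ of nonnegative integers with sum $|n|\le k$, put $u^n:=\prod_i u_i^{n_i}$. Put $u^*:=\prod_i u_i^{p_i}$.

Since the criteria are linearly independent, these functions are distinct characters of $\mathbb Z^d$. They are therefore linearly independent on some finite set $Y$. Choose numbers $(c_y)_{y\in Y}$ with

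$$\sum_{y\in Y}c_yu^n(y)=0\ \text{ for all }|n|\le k,\qquad\sum_{y\in Y}c_yu^*(y)=1 .$$

Take the representation for $Y$, and let $F_y>0$ be the distribution function of $P_y$. When $z$ is drawn from $P_x$, $x\in Y$, the joint moments of $(F_y(z))_{y\in Y}$ are choice probabilities. By (12), the vector $(-\log F_y(z))_{y\in Y}$ then has the law of $(\gamma\cdot u(y))_{y\in Y}$ with $\gamma_i=G_i/u_i(x)$.

Thus this vector lies almost surely in the span of $u_1,\dots,u_m$, viewed as functions on $Y$. By continuity and full support, it does so for every $z$. We may therefore write

$$F_y(z)=e^{-\gamma(z)\cdot u(y)}$$

for a $C^k$ function $\gamma$, which under $P_x$ has the law just described.

Differentiating once in each coordinate shows that the density of $P_y$ is

$$f_y(z)=e^{-\gamma(z)\cdot u(y)}\sum_{|n|\le k}q_n(z)\,u^n(y),$$

where the $q_n$ do not depend on $y$. Hence $\sum_{y\in Y}c_ye^{\gamma(z)\cdot u(y)}f_y(z)=0$ for every $z$.

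Integrate this identity over $\{z:\gamma(z)\in[0,1]^m\}$. Under $P_y$, the vector $\gamma$ has density

$$u^*(y)\,e^{-\gamma\cdot u(y)}\prod_i\frac{\gamma_i^{p_i-1}}{\Gamma(p_i)}.$$

We obtain

$$0=\sum_{y\in Y}\frac{c_yu^*(y)}{\prod_i\Gamma(p_i+1)}=\frac1{\prod_i\Gamma(p_i+1)},$$

a contradiction. ∎
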